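# The exact minimum degree threshold for Hamilton cycles in random k-out subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each vertex of an $n$-vertex graph $G$ chooses $k$ random neighbours, producing a subgraph $G_k$. Frieze and Johansson proved that if $\delta(G)\ge(\frac12+\varepsilon)n$, then $k=O(1/\varepsilon)$ choices make $G_k$ Hamiltonian with high probability. For every sufficiently large fixed $k$, we determine the exact minimum degree threshold $\delta_k$ for this property. It satisfies $\delta_k-\frac12\sim\frac{k+1}{2}(2e)^{-k}$, and complete split graphs are extremal. Consequently the optimal number of choices is $(\log\varepsilon^{-1}+\log\log\varepsilon^{-1})/(1+\log2)+O(1)$. This solves a problem of Frieze.

## 1. Introduction

Let $G$ be a graph on a set $V$ of $n$ vertices. In the random subgraph $G_k$, each vertex chooses $k$ of its neighbours, uniformly and independently. Throughout, $k$ is fixed, logarithms are natural unless a base is shown, and "w.h.p." means with probability tending to 1 as $n\to\infty$. Let $k(\varepsilon)$ be the least $k$ such that $G_k$ is w.h.p. Hamiltonian whenever $\delta(G)\ge(\frac12+\varepsilon)n$.

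### Previous results

Bohman and Frieze [1] proved that three choices suffice when $G$ is complete. Frieze and Johansson [4, Theorem 2] proved that $k(\varepsilon)$ is finite, and their proof gives $k(\varepsilon)=O(1/\varepsilon)$. Frieze [3, Problem 36] asks for the growth rate. To my knowledge, $O(1/\varepsilon)$ is the best previous upper bound, and no lower bound tending to infinity has been published.

For comparison, if the edges of such a graph $G$ arrive in a uniformly random order, then w.h.p. a Hamilton cycle appears as soon as the minimum degree reaches two (Johansson [5]). The obstruction in the $k$-out model is of a different kind.

### New results

The *complete split graph* $K(A,B)$ consists of an independent set $A$, a clique $B$, and all edges between them. The number $\delta_k$ below is defined by explicit equations in Section 2.

**Theorem 1.** There is an absolute constant $k_0$ such that, for every $k\ge k_0$, the number $\delta_k$ satisfies
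$$\delta_k=\frac12+\frac{k+1}{2(2e)^k}+O\!\left(\frac{k^4}{(2e)^{2k}}\right)\tag{1}$$
and has the following properties.

**(a)** Fix $\delta>\delta_k$. If $\delta(G)\ge\delta n$, then w.h.p. $G_k$ is Hamiltonian.

**(b)** Fix $\frac12\le\delta<\delta_k$, and let $G=K(A,B)$ with $|B|=\lceil\delta n\rceil$. Then $\delta(G)\ge\delta n$, but w.h.p. every path in $G_k$ misses $\Omega(n)$ vertices.

**(c)** Fix any $\varepsilon>0$, however small, and let $\delta(G)\ge(\frac12+\varepsilon)n$. Suppose that for every partition $V=A\cup B$ with $0.49n\le|A|\le0.51n$, the number of edges inside $A$ plus the number of non-edges between $A$ and $B$ is at least $3k(2e)^{-k}n^2$. Then w.h.p. $G_k$ is Hamiltonian.

**Corollary 2.** For all sufficiently small $\varepsilon>0$,
$$\min\{k\ge k_0:\delta_k\le\tfrac12+\varepsilon\}\le k(\varepsilon)\le\min\{k\ge k_0:\delta_k<\tfrac12+\varepsilon\}.$$
The two bounds coincide unless $\frac12+\varepsilon$ is one of the numbers $\delta_k$. In all cases,
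$$k(\varepsilon)=\frac{\log(1/\varepsilon)+\log\log(1/\varepsilon)}{1+\log2}+O(1).$$

We do not optimise $k_0$, and we do not treat the critical case $\delta=\delta_k$.

Here is the intuition behind (1). A Hamilton cycle of $K(A,B)$ has exactly $|B|-|A|$ edges inside $B$. When $|A|\approx|B|$, a vertex of $B$ has no sampled edge to $A$ with probability about $(2e)^{-k}$. It has exactly one with probability about $2k(2e)^{-k}$. Together these vertices require about $(k+1)(2e)^{-k}n$ edges inside $B$.

Section 3 reduces Hamiltonicity to the existence of a fractional 2-factor, without spending an additional choice per vertex. Sections 4 and 5 locate the possible obstructions to a fractional 2-factor. Section 6 evaluates them for split graphs, and Section 7 shows that no other graph is worse.

### Conventions

Each vertex has $k$ *slots*, one for each choice. We regard $G_k$ as a multigraph with one edge per slot. The results also hold for choices without replacement. Indeed, that model can be coupled to contain the underlying simple graph of $G_k$, with only $O(k^2)$ further edges in expectation.

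We fix
$$\theta=10^{-4},\qquad\gamma=10^{-6}.$$
We assume that $k$ exceeds a large absolute constant, and that $n$ is large in terms of all other parameters. We write $d_H(v,U)$ for the number of edges of $H$ from $v$ to $U$, and $e_H(S,U)=\sum_{v\in S}d_H(v,U)$.

## 2. The number $\delta_k$

Implied constants in this section are absolute. Let $\beta\in[0.4,0.6]$ and $\alpha=1-\beta$. For $z=(x_A,y_A,x_B,y_B)\in[0,1]^4$ and $r\in\{k-1,k\}$, define the following sums of independent binomial and Poisson variables:
$$
\begin{aligned}
I_A(r)&=\operatorname{Bin}(r,x_B)+\operatorname{Po}(k\beta y_B),\\
I_B(r)&=\operatorname{Bin}(r,\alpha x_A+\beta x_B)+\operatorname{Po}\big(k(\alpha y_A/\beta+\beta y_B)\big).
\end{aligned}
$$
Let $\Phi_\beta(z)$ have coordinates
$$x'_\tau=\Pr(I_\tau(k)\le1),\qquad y'_\tau=\Pr(I_\tau(k-1)\le1)\qquad(\tau\in\{A,B\}).$$
Put $h(j)=2-j/2$ for $j=0,1,2$, and $h(j)=0$ for $j\ge3$.

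**Lemma 3.** The iterates of $\Phi_\beta$ from $z^0=(1,1,0,0)$ converge to a fixed point. Evaluating at this point, set
$$\varphi(\beta)=\alpha\,\mathbb Eh(I_A(k))+\beta\,\mathbb Eh(I_B(k))-1.$$
Then $-3\le\varphi'\le-1$ on $[0.4,0.6]$. Moreover, with $p=(2e)^{-k}$,
$$\varphi(\beta)=1-2\beta+(k+1)p+O(k^4p^2)\qquad\text{for }\tfrac12\le\beta\le\tfrac12+kp.\tag{2}$$

We define **$\delta_k$ to be the unique zero of $\varphi$** in $[0.4,0.6]$. By (2), it exists and satisfies (1).

*Proof.* Consider the box of points of $[0,1]^4$ within sup-distance $k^{-4}$ of $z^0$. On this box, $\mathbb EI_A(r)\le2k^{-3}$ and $\Pr(I_A(r)\ge2)\le2k^{-6}$. The Poisson part of $I_B(r)$ has mean at least $k/2$, so $\Pr(I_B(r)\le2)\le e^{-k/3}$. Thus $\Phi_\beta$ maps the box to itself. These estimates also hold for $r=k-2$.

For $I(r)=\operatorname{Bin}(r,a)+\operatorname{Po}(kb)$ and a bounded function $g$, write $\nabla g(j)=g(j+1)-g(j)$. Then
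$$\partial_a\mathbb Eg(I(r))=r\,\mathbb E\nabla g(I(r-1)),\qquad\partial_b\mathbb Eg(I(r))=k\,\mathbb E\nabla g(I(r)).$$
If $g$ is the indicator of $\{0,1\}$, then $\nabla g$ is supported on $\{1\}$. Hence all first partial derivatives of $\Phi_\beta(z)$, in $z$ and in $\beta$, are $O(k^{-2})$ on the box. So $\Phi_\beta$ is a contraction. By the implicit function theorem, its fixed point has derivative $O(k^{-2})$ in $\beta$.

Now take $g=h$. At the fixed point, $\mathbb Eh(I_A(k))=2-O(k^{-3})$, and its derivative in $\beta$ is $O(1/k)$. Both $\mathbb Eh(I_B(k))$ and its derivative are $O(ke^{-k/3})$. Thus $\varphi'=-2+O(1/k)$.

To prove (2), first take $(a,b)=(\frac12,1)$. Then $I(k)$ takes the values $0,1,2$ with probabilities
$$p,\qquad2kp,\qquad(2k^2-k/2)p,$$
and $\Pr(I(k-1)\le1)=4kp$. Moving $a$ and $b$ by at most $\eta\le1/k$ multiplies each of these probabilities by $1+O(k\eta)$.

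For $\beta$ as in (2), this applies to $I_B$ with $\eta=O(k^{-4})$. It gives $x_B,y_B=O(kp)$, and then $1-x_A,1-y_A=O(k^4p^2)$. So it in fact applies with $\eta=O(kp)$. Consequently
$$
\begin{aligned}
\mathbb Eh(I_B(k))&=(2k^2+5k/2+2)p+O(k^4p^2),\\
\mathbb EI_A(k)&=kx_B+k\beta y_B=(4k^2+k)p+O(k^4p^2),\\
\mathbb Eh(I_A(k))&=2-\tfrac12\mathbb EI_A(k)+O(k^4p^2).
\end{aligned}
$$
Substitution gives (2). ∎

## 3. From fractional 2-factors to Hamilton cycles

For a multigraph $H$ on $V$ and sets $S,U\subseteq V$, put
$$F_H(S,U)=2|S|+2|U|-e_H(S,U)-2n.$$
Adding an edge to $H$ decreases this by $0$, $1$ or $2$. Comparing the contribution of each edge shows that
$$F_H(S\cap U,S\cup U)\ge F_H(S,U).\tag{3}$$
We write $F_H\le0$ if $F_H(S,U)\le0$ for all $S,U$. By (3), it is enough to check pairs with $S\subseteq U$.

A *path cover* is a collection of vertex-disjoint paths covering $V$, with single vertices allowed.

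**Lemma 4.**

(i) If $H$ has a path with $n-t$ edges, then $F_H(S,U)\le2t$ for all $S,U$.

(ii) If $F_H\le0$ and $H$ has at most $\nu$ vertex-disjoint cycles, then $H$ has a path cover with at most $3\nu/2$ paths. Here two parallel edges count as a cycle.

*Proof.* (i) Adding $t$ edges turns the path into a spanning cycle $C$, and $e_C(S,U)\ge2|S|-2(n-|U|)$.

(ii) Form a network with a left and a right copy of $V$. Join the source to each left vertex, and each right vertex to the sink, with capacity 2. For each edge $vw$, add arcs $v_Lw_R$ and $w_Lv_R$ of capacity 1. The cuts have capacities $2n-F_H(S,U)$, so there is a flow of value $2n$. Averaging the flow on the two arcs of each edge gives a *fractional 2-factor*: edge weights in $[0,1]$ with sum 2 at every vertex.

Take an extreme point of the polytope of fractional 2-factors. The edges of non-integral weight have linearly independent incidence vectors, and no vertex meets exactly one of them. They therefore form vertex-disjoint cycles. At each vertex of such a cycle, the two non-integral weights sum to 1.

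Replace each such cycle by a maximum matching in it, losing weight at most $1/2$. This gives a subgraph with maximum degree at most 2 and at least $n-\nu/2$ edges. Now delete one edge from each of its cycles. ∎

Call the last four slots of each vertex *late*. For $\rho\in(0,1)$, *hide* each late slot independently with probability $\rho$. Let $G_k^\rho$ consist of the edges from the slots that are not hidden.

**Proposition 5.** Fix $k\ge22$ and $\varepsilon,\rho>0$, and let $\delta(G)\ge(\frac12+\varepsilon)n$. If w.h.p. $F_{G_k^\rho}\le0$, then w.h.p. $G_k$ is Hamiltonian.

We use Pósa's lemma [7] in the following form. Let $P$ be a Hamilton path of a graph, with an end $x$. Let $Y$ be the set of other ends of the paths obtained from $P$ by sequences of rotations fixing $x$. Then fewer than $2|Y|$ vertices outside $Y$ have a neighbour in $Y$.

Starting from a cover by few paths follows [1]. Closing a path with two random edges follows [4]. The final union bound is a standard device, used for example in [6].

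*Proof.* **Step 1: expansion and connectivity.** Consider the first 17 slots of each vertex. The probability that some set of size $1\le s\le n/12$ has fewer than $2s$ external neighbours is at most
$$\sum_{1\le s\le n/12}\binom ns\binom n{2s}\left(\frac{6s}n\right)^{17s}\le\sum_{1\le s\le n/12}\left[(6e)^3\left(\frac{6s}n\right)^{14}\right]^s=o(1).$$
When there is no such set, all components have more than $n/12$ vertices.

If $C$ is a nonempty union of components with $|C|\le n/2$, each vertex of $C$ has at least $\varepsilon n$ $G$-neighbours outside $C$. The probability that no 18th choice leaves $C$ is at most $(1-\varepsilon)^{n/12}$. There are at most $2^{12}$ such sets $C$. Hence w.h.p. the graph $\Gamma_0$ formed by the non-late slots satisfies

> (E) the graph is connected, and every set $Y$ with $|Y|\le n/12$ has at least $2|Y|$ external neighbours.

**Step 2: a path cover that leaves fresh randomness.** The expected number of $j$-cycles in $G_k$ is at most $(4k)^j$. Summing over $j\le\log\log n$ shows that w.h.p. $G_k$ has at most $2n/\log\log n$ vertex-disjoint cycles. By Lemma 4, w.h.p. $G_k^\rho$ has a path cover with at most $3n/\log\log n$ paths.

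Fix in advance an order on all possible such covers, with each edge labelled by a slot producing it. Let $\Lambda$ be the first cover present in $G_k^\rho$. Define the *record* of a late slot to be $*$ if the slot is hidden, and its chosen vertex otherwise. The records are independent.

Condition on the non-late slots, assuming (E), and on $\Lambda=\Lambda_0$. Let $s$ be a late slot not used by $\Lambda_0$. Changing the record of $s$ to $*$ preserves the event $\Lambda=\Lambda_0$, because it cannot create an earlier cover. Hence, even given all the other records, $s$ is hidden with conditional probability at least $\rho$.

Every vertex has at least two late slots not used by $\Lambda_0$. Given all records, the choices in hidden slots are independent and uniform. We can therefore couple so that, under our conditioning,
$$G_k\supseteq\Gamma_1\cup R_1\cup R_2,\qquad\text{where }\Gamma_1=\Gamma_0\cup\Lambda_0.$$
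Here $R_1$ and $R_2$ are independent. In each of them, every vertex independently, with probability $\rho$, chooses one uniform $G$-neighbour.

**Step 3: making progress.** For a graph $\Gamma$ on $V$, let $\psi(\Gamma)$ be the minimum of
$$\sum_{Q\ne P}\log_2(|V(Q)|+1)$$
over all path covers of $\Gamma$ with a distinguished path $P$. The sum runs over the other paths $Q$ of the cover. Since $\log_2(t+1)\le2\sqrt t$, the Cauchy–Schwarz inequality gives $\psi(\Gamma_1)=o(n)$.

*Claim.* There is $c=c(\varepsilon,\rho)>0$ with the following property. Fix a graph $\Gamma$ satisfying (E) and a set $X$ with $|X|\le n/100$. With probability at least $1-e^{-cn}$, there are at most two edges of $R_1\cup R_2$, chosen by vertices outside $X$, whose addition makes $\Gamma$ Hamiltonian or decreases $\psi$ by at least 1.

To prove this, take a cover attaining $\psi(\Gamma)$, and let $W=V(P)$. Suppose that a path with vertex set $W$ has an end adjacent to a vertex $w$ of another path $Q$. Extend it through $w$ and the longer side of $Q-w$. At most $(|V(Q)|-1)/2$ vertices of $Q$ remain, so the sum decreases by at least 1.

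Let $D$ be the set of ends of Hamilton paths of $\Gamma[W]$. By minimality, no vertex of $D$ has a $\Gamma$-neighbour outside $W$. Pósa's lemma and (E) show that each $x\in D$ has more than $n/12$ *partners*, meaning vertices joined to $x$ by a Hamilton path of $\Gamma[W]$.

Let $D_1$ consist of the vertices of $D$ with at least $\varepsilon n/2$ $G$-neighbours outside $W$. Suppose that $|D_1|\ge n/50$. Each vertex of $D_1\setminus X$ independently chooses an $R_1$-edge leaving $W$ with probability at least $\rho\varepsilon/2$. One such edge suffices, so the claim holds in this case.

Otherwise put $D_2=D\setminus(D_1\cup X)$. Then $|D_2|>n/20$, and each $x\in D_2$ has more than $n/20$ partners $y\in D_2$. For each such pair, fix a Hamilton path $x=z_1,\dots,z_\ell=y$ of $\Gamma[W]$. Both ends have at least $(1+\varepsilon)n/2$ $G$-neighbours in $W$. So at least $\varepsilon n$ indices $i$ satisfy $yz_i,xz_{i+1}\in E(G)$. For any such $i$, these two edges create a cycle with vertex set $W$.

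Fix $x$, and reveal the $R_1$-choices of its partners $y\in D_2$ one at a time. Whenever $y$ chooses such a vertex $z_i$, put $z_{i+1}$ into a set $T_x$. While $|T_x|\le\varepsilon n/2$, each partner enlarges $T_x$ with conditional probability at least $\rho\varepsilon/2$. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ we have $|T_x|\ge\rho\varepsilon n/80$ for all $x\in D_2$.

Given this, with probability $1-e^{-\Omega(n)}$ some $x\in D_2$ chooses a vertex of $T_x$ in $R_2$. This gives a cycle with vertex set $W$. If $W=V$, it is a Hamilton cycle. Otherwise, by connectivity, we can open it into a path with an end adjacent to $V\setminus W$, and $\psi$ decreases by at least 1. The claim follows.

**Step 4: iteration.** For $J\subseteq V\times\{1,2\}$, let $\Gamma_J$ be $\Gamma_1$ together with the edge, if any, chosen by $v$ in $R_i$ for each $(v,i)\in J$. For $|J|\le2\psi(\Gamma_1)$, condition on these outcomes and apply the claim to $\Gamma_J$, with $X$ the set of vertices appearing in $J$.

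There are $e^{o(n)}$ such sets $J$, so w.h.p. the conclusion of the claim holds for all of them. Start with $J=\emptyset$ and apply it repeatedly. Since $\psi\ge0$, we reach a Hamiltonian graph after at most $\psi(\Gamma_1)+1$ applications. ∎

## 4. Locating the obstructions

Call a partition $(A,B)$ of $V$ *balanced* if $\big||A|-n/2\big|\le\gamma n$. Call it *good* for $G$ if it is balanced and
$$d_G(v,A)\le2\theta n\quad(v\in A),\qquad d_G(v,A)\ge\theta n\quad(v\in B).$$
A pair $(S,U)$ is *admissible* for $(A,B)$ if $S\subseteq U$ and $|U\cap B|\le\gamma n$.

**Lemma 6.** Let $\delta(G)\ge n/2$. There is a family of at most two good partitions, depending only on $G$, such that w.h.p. every pair $S\subseteq U$ with $F_{G_{k-4}}(S,U)>0$ is admissible for one of them.

*Proof.* Put $r=k-4$ and $\xi=\gamma^2/25$. For a pair as in the statement, let $T=V\setminus U$ and $s=|S|$. Then $e_{G_r}(S,U)<2(s-|T|)$. So $|T|<s$, and at least $(r-2)s$ of the $rs$ choices made by $S$ land in $T$.

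For fixed $S$ and $T$, let
$$\pi=\frac1s\sum_{v\in S}\frac{d_G(v,T)}{d_G(v)}\le\frac{2|T|}n.$$
By a union bound and Maclaurin's inequality, the probability that at least $(r-2)s$ choices land in $T$ is at most $\binom{rs}{2s}\pi^{(r-2)s}$. For each $s$, there are at most $(en/s)^{2s}$ pairs $(S,T)$. So the total probability for pairs with $\pi\le1-\xi$ is at most
$$\sum_{s=1}^n\left(e^4r^2\min\{2s/n,\,1-\xi\}^{r-4}\right)^s=o(1),$$
provided $k$ is large enough that $e^4r^2(1-\xi)^{r-4}\le1/2$.

We may therefore assume $\pi>1-\xi$. Then $|T|>(1-\xi)n/2$, $|U\setminus S|<\xi n$, and $e_G(S,U)\le\xi n^2$. Hence $U$ is *sparse*, by which we mean
$$n/2\le|U|\le(\tfrac12+\xi)n\qquad\text{and}\qquad e_G(U,U)\le2\xi n^2.$$

Let $U$ and $U'$ be sparse. Every vertex has at least $|U\cup U'|-n/2\ge|U\triangle U'|/2$ neighbours in $U\cup U'$. Summing over $U\cap U'$ gives
$$|U\cap U'|\,|U\triangle U'|\le8\xi n^2.$$
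Take a maximal family of sparse sets whose pairwise symmetric differences exceed $4\sqrt\xi\,n$. Its members have pairwise intersections smaller than $2\sqrt\xi\,n$, so there are at most two of them. Every sparse set differs from one of them in at most $4\sqrt\xi\,n$ vertices.

For each member $U_0$, let $A=\{v:d_G(v,U_0)\le3\theta n/2\}$ and $B=V\setminus A$. Then $|U_0\setminus A|\le2\xi n/\theta$.

Each $v\in U_0$ has at most $d_G(v,U_0)$ non-neighbours outside $U_0$. So there are at most $2\xi n^2$ non-edges between $U_0$ and its complement. Each vertex of $A\setminus U_0$ lies in at least $n/4$ of them, which gives $|A\setminus U_0|\le8\xi n$.

Thus $|A\triangle U_0|\le\sqrt\xi\,n$, and $(A,B)$ is good. Finally, $|U\triangle U_0|\le4\sqrt\xi\,n$ implies $|U\cap B|\le5\sqrt\xi\,n=\gamma n$. ∎

In Sections 5–7, a balanced partition $(A,B)$ is fixed, and
$$M(H)=\max\{F_H(S,U):(S,U)\text{ admissible}\}.$$
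This quantity may be negative. An admissible pair attaining it is called *optimal*.

## 5. The exceptional set

Let $H$ be a multigraph on $V$ in which $A$ is independent. For $Y\subseteq B$, let $N(Y)$ be the set of $H$-neighbours of $Y$ **in $A$**, and put
$$\sigma(Y)=5|Y|-|N(Y)|.$$
This function is supermodular: $\sigma(Y\cup Y')+\sigma(Y\cap Y')\ge\sigma(Y)+\sigma(Y')$. Call $H$ *tame* if $\sigma(Y)<0$ whenever $\gamma n<|Y|\le2\gamma n$. Adding edges preserves this condition.

Suppose that $H$ is tame, and maximise $\sigma$ over subsets of $B$ of size at most $2\gamma n$. As $\sigma(\emptyset)=0$, all maximisers have size at most $\gamma n$. By supermodularity they are closed under unions. Let $Z=Z(H)$ be the largest maximiser, and set
$$A'=A\setminus N(Z),\qquad B'=B\setminus Z.$$
Then $|Z|\le\gamma n$ and $|A\setminus A'|\le5\gamma n$. All neighbours of $A'$ lie in $B'$. Comparing $Z$ with $Z\cup Y$ gives
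$$|N(Y)\cap A'|\ge5|Y|\qquad\text{for }Y\subseteq B',\ |Y|\le\gamma n.\tag{4}$$
If $H$ is not tame, put $Z=\emptyset$.

**Lemma 7.** If $H$ is tame and $(S,U)$ is admissible, then
$$F_H(S,U)\le M(H)-|A'\setminus S|-|U\cap B'|.$$
In particular, every optimal pair satisfies $A'\subseteq S\subseteq U\subseteq A\cup Z$.

*Proof.* Let $X=A'\setminus S$ and $Y=U\cap B'$. Remove $Y$ from both $S$ and $U$. This decreases $2|S|+2|U|$ by at most $4|Y|$. By (4), it decreases $e_H(S,U)$ by at least $5|Y|-|X|$.

Both sets now lie in $A\cup Z$, where $X$ has no neighbours. Adding $X$ to both therefore increases $F_H$ by at least $2|X|$. The resulting pair is admissible, and the total increase is at least $|X|+|Y|$. ∎

We need to control $Z$ under several distributions. In a *slot model*, each vertex has $k$ slots, and all slots are independent. Each slot either chooses another vertex or is empty. We require two conditions.

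- Slots of vertices in $A$ never choose a vertex in $A$.
- Every vertex of $B$ has at least $k-2$ *free* slots. A free slot lands in $A$ with probability at least $\theta$, and on any particular vertex with probability at most $3/n$.

The distributions are otherwise arbitrary. In particular, some slots may be deterministic.

**Lemma 8.** In any slot model, the resulting multigraph $H$ is tame with probability at least $1-e^{-n}$. Moreover,
$$\Pr(J\subseteq Z)\le k^{-3|J|}\qquad\text{for every }J\subseteq B\text{ with }|J|\le2\sqrt n.$$

*Proof.* Let $H_0$ be $H$ without the free slots of $J$. If $H_0$ is not tame, there are sets $Y\subseteq B$ and $X\subseteq A$ with $|Y|>\gamma n$ and $|X|\le10\gamma n$, such that no free slot of $Y\setminus J$ lands in $A\setminus X$. Each such slot lands there with probability at least $\theta-30\gamma\ge\theta/2$. Hence
$$\Pr(H_0\text{ is not tame})\le4^n\exp\big(-\theta(k-2)\gamma n/4\big)\le e^{-n}.$$
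Taking $J=\emptyset$ proves the first assertion.

Now let $J\ne\emptyset$. Condition on the slots of a tame $H_0$, and reveal the remaining slots one at a time. Among subsets of $B$ of size at most $2\gamma n$, define:

- $\mu$, the maximum of $\sigma$ over sets disjoint from $J$;
- $\mu_t$, the maximum of $\sigma$ over sets containing $J$, after $t$ slots have been revealed.

The value $\mu\ge0$ does not change during the process. The sequence $\mu_t$ is non-increasing, and $\mu_0\le\mu+5|J|$. If $J\subseteq Z(H)$, then $\mu_t\ge\mu$ throughout.

While $\mu_t\ge\mu$, tameness and supermodularity show that the sets attaining $\mu_t$ are closed under unions. Their union $Y_t$ satisfies $|N(Y_t)|\le5|Y_t|\le5\gamma n$. With probability at least $\theta/2$, the next slot lands in $A\setminus N(Y_t)$. Every set attaining $\mu_t$ then gains a neighbour, so $\mu_{t+1}\le\mu_t-1$.

On the event $J\subseteq Z(H)$, such a decrease happens at most $5|J|$ times. Therefore
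$$
\begin{aligned}
\Pr(J\subseteq Z)&\le e^{-n}+\Pr\big(\operatorname{Bin}((k-2)|J|,\theta/2)\le5|J|\big)\\
&\le e^{-n}+e^{-\theta(k-2)|J|/16}\le k^{-3|J|}.\qquad∎
\end{aligned}
$$

We record one consequence. For every fixed $C\subseteq B$,
$$\mathbb E\big(2|C\cap Z|-\theta|C|/2\big)_+\le2n^{2/3},\tag{5}$$
where $x_+=\max\{x,0\}$. This is trivial if $|C|\le n^{2/3}$. Otherwise, put $j=\lceil\sqrt n\rceil$ and $t=\lceil\theta|C|/4\rceil\ge2j$. Markov's inequality gives
$$\Pr(|C\cap Z|\ge t)\le k^{-3j}\binom{|C|}j\Big/\binom tj\le\left(\frac8{\theta k^3}\right)^j\le2^{-\sqrt n},$$
and (5) follows.

## 6. The split graph

**Proposition 9.** Let $K=K(A,B)$, where $(A,B)$ is balanced. Then
$$\mathbb EM(K_k)=2n\,\varphi(|B|/n)+o(n).$$

The message recursion below comes from the cavity method for matchings and $b$-matchings; see [2, 8, 9]. We justify it directly.

*Proof.* Passing to subsequences, we may assume $|B|/n\to\beta$. The graph $H=K_k$ comes from a slot model in which all slots of $B$ are free.

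**Messages.** Along each edge $vw$, vertex $v$ sends a message $\chi^t_{v\to w}\in\{0,1\}$ at time $t$. At time 0, vertices of $A$ send 1 and vertices of $B$ send 0. Afterwards, $\chi^{t+1}_{v\to w}=1$ exactly when $v$ receives at most one 1 along its other edges at time $t$. Let $I^t(v)$ be the total number of 1s received by $v$ at time $t$.

Fix a radius and explore the ball around a vertex. The expected number of vertices examined is bounded, so w.h.p. the ball is a tree. By the Poisson approximation to the binomial, it converges in distribution to the following branching process.

- A vertex of $A$ makes its choices in $B$. It is chosen by $\operatorname{Po}(k\beta)$ new vertices of $B$.
- A vertex of $B$ makes each choice in $A$ with probability $\alpha$, and otherwise in $B$. It is chosen by $\operatorname{Po}(k\alpha/\beta)$ new vertices of $A$ and by $\operatorname{Po}(k\beta)$ new vertices of $B$.
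- A vertex that chose its parent has $k-1$ remaining choices. Every other vertex has $k$.

Let $x_\tau$ be the probability that a vertex of type $\tau$ sends 1 to a parent that chose it. Let $y_\tau$ be the corresponding probability for a parent that it chose. These probabilities start at $z^0$ and evolve by $\Phi_\beta$. So Lemma 3 gives
$$\lim_{t\to\infty}\lim_{n\to\infty}\frac1n\sum_v\mathbb Eh(I^t(v))=\varphi(\beta)+1.\tag{6}$$

**Restriction to $A\cup Z$.** Suppose that $H$ is tame, and put $Q=H[A\cup Z]$. All neighbours of $A'$ lie in $B'$. By (4), each vertex of $B'$ has at least five neighbours in $A'$. By induction on $t$, vertices of $A'$ always send 1 and vertices of $B'$ always send 0. Thus $h(I^t(v))=0$ for $v\in B'$, and the messages in $Q$ evolve as though $Q$ were the whole graph.

By Lemma 7 and (3), $M(H)+2n$ is the sum, over the components $T$ of $Q$, of
$$g(T)=\max_{S,U\subseteq V(T)}\big(2|S|+2|U|-e_T(S,U)\big).$$

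**Tree components.** We claim that if $T$ is a tree of diameter less than $t$, then
$$g(T)=2\sum_{v\in V(T)}h(I^t(v)).\tag{7}$$
For a forest $R$, let $f(R)=\max_{X\subseteq V(R)}\big(2|X|-|E(R[X])|\big)$. Let $(T_1,T_2)$ be the bipartition of $T$. The objective defining $g(T)$ is the sum of the objectives defining $f(T)$ at the two sets
$$(S\cap T_1)\cup(U\cap T_2)\qquad\text{and}\qquad(U\cap T_1)\cup(S\cap T_2).$$
These sets can be chosen independently, so $g(T)=2f(T)$.

By time $t$ the messages on $T$ have stabilised, so we omit $t$. Let $T_{v\to w}$ be the component of $T-vw$ containing $v$. Then $\chi_{v\to w}=1$ exactly when $v$ belongs to every maximiser for $f(T_{v\to w})$. This follows by induction from the leaves, since the best value including $v$ minus the best value excluding $v$ is $2-\sum_{u\sim v,\,u\ne w}\chi_{u\to v}$. In the same way,
$$f(T)-f(T-v)=(2-I(v))_+,\qquad f(T-vw)-f(T)=\chi_{v\to w}\chi_{w\to v}.$$

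We have $\sum_vf(T-v)=\sum_ef(T-e)$, since both sides are the sum of $f(T_{v\to w})$ over all oriented edges. As $T$ has one more vertex than it has edges, it follows that
$$f(T)=\sum_v(2-I(v))_++\sum_{vw\in E(T)}\chi_{v\to w}\chi_{w\to v}.$$
If $I(v)\le2$, then $v$ lies on exactly $I(v)$ edges carrying 1 in both directions. Otherwise it lies on none. Hence $f(T)=\sum_vh(I(v))$, which proves (7).

**Most vertices lie in such components.** Fix $j$ and let $t=4j$. Suppose that the component of $v$ in $Q$ is not a tree of diameter less than $t$. Then either the ball of radius $2j$ around $v$ in $H$ contains a cycle, or $v$ starts a path with $2j$ vertices in $Q$. The first event has probability $o(1)$.

Since $A$ is independent, a path of the second kind has at least $j$ vertices in $Z$. Specify its vertices and the slots producing its edges. Conditioning on these slots fixes at most two slots per vertex, so Lemma 8 still applies. The probability of such a path is therefore at most
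$$\left(n\cdot2k\cdot\frac3n\right)^{2j-1}k^{-3j}\le(36/k)^j.$$

For every component $T$, both sides of (7) lie in $[0,4|V(T)|]$. The event that $H$ is not tame has probability at most $e^{-n}$. Hence
$$\Big|\mathbb EM(H)+2n-2\sum_v\mathbb Eh(I^{4j}(v))\Big|\le4(36/k)^jn+o(n).$$
Divide by $n$, let $n\to\infty$ and then $j\to\infty$, and use (6). ∎

## 7. The split graph is extremal

**Proposition 10.** Let $\frac12\le\delta\le0.6$ and $\delta(G)\ge\delta n$, and let $(A,B)$ be good for $G$. Let $m$ be the number of edges inside $A$, and $\bar m$ the number of non-edges between $A$ and $B$. Then
$$\mathbb EM(G_k)\le2n\varphi(\delta)-\frac{m+\bar m}n+o(n).$$

*Proof.* **Step 1: deleting the edges inside $A$.** Obtain $H$ from $G_k$ by emptying every slot that produces an edge inside $A$. We show that
$$\mathbb EM(G_k)\le\mathbb EM(H)-90m/n+o(1).\tag{8}$$

Consider the edges inside $A$ produced by the first 100 slots of each vertex. Their expected number is at least $200m/n$. Given one of them, the expected number of others meeting it is at most $4\theta n\cdot400/n<1/2$. So those meeting no others form a matching $L$ with $\mathbb E|L|\ge100m/n$.

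Condition on which slots produce edges inside $A$, and on their values. This determines $L$. Each remaining slot of $v\in A$ is uniform on $N_G(v)\cap B$, a set of size at least $n/3$. Thus $H$ follows a slot model, and it still does so after conditioning on one further slot.

For $v\in A$, sum over $w\in B$ and over the slots that could produce $vw$. Lemma 8 gives
$$\Pr(v\in N(Z))\le n\cdot2k\cdot\frac3n\cdot k^{-3}=6k^{-2}.$$
Let $L'$ consist of the edges of $L$ with both ends in $A'$. Averaging over the conditioning gives $\mathbb E|L'|\ge90m/n$.

Suppose that $H$ is tame and $(S,U)$ is admissible. Each edge of $L'$ either has an end in $A'\setminus S$, or lies inside $S$ and contributes 2 to $e_{G_k}(S,U)-e_H(S,U)$. Since $L'$ is a matching, Lemma 7 gives
$$F_{G_k}(S,U)\le M(H)-|L'|.$$
This proves (8).

**Step 2: changing the slots one at a time.** Let $K=K(A,B)$. We show that
$$\mathbb EM(H)\le\mathbb EM(K_k)+\frac{m+\bar m}n+o(n).\tag{9}$$
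One slot at a time, replace its distribution in $H$ by its distribution in $K_k$. Consider the replacement of a slot of $v$. The other slots form a multigraph $H^-$ following a slot model. The sets $Z,A',B'$ now refer to $H^-$. Put
$$\Delta(x)=M(H^-)-M(H^-+vx)\in\{0,1,2\},$$
and let $\Delta=0$ for an empty slot. The *loss*, meaning the decrease in $\mathbb EM$ caused by this replacement, equals
$$\mathbb E\Delta(\text{new choice})-\mathbb E\Delta(\text{old choice}).$$

If $H^-$ is tame and one of $v,x$ lies in $B'$, then $\Delta(x)=0$ by Lemma 7. So Lemma 8 gives
$$\mathbb E\Delta(x)\le3k^{-3}\qquad\text{whenever }v\in B\text{ or }x\in B.\tag{10}$$
Let $\bar d(v)$ be the number of non-neighbours of $v$ in $G$ on the other side of the partition.

*Suppose $v\in A$.* The new choice gives probability $1/|B|$ to each vertex of $B$. The old choice gives probability $1/d_G(v)$ to each neighbour in $B$. The positive differences sum to at most
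$$\frac{\bar d(v)}{|B|}+\left(1-\frac{|B|}{d_G(v)}\right)_+\le\frac{3(\bar d(v)+d_G(v,A))}n.$$
By (10), the loss is at most $9k^{-3}(\bar d(v)+d_G(v,A))/n$.

*Suppose $v\in B$.* Let $\bar\Delta$ be the average of $\Delta$ over $N_G(v)$. The new choice is uniform on $V\setminus\{v\}$, so the loss equals
$$\frac1{n-1}\,\mathbb E\sum_{x\notin N_G(v)\cup\{v\}}\big(\Delta(x)-\bar\Delta\big).$$
By (10), the terms with $x\in A$ contribute at most $3k^{-3}\bar d(v)/(n-1)$. The remaining terms have $x\in C$, where $C=B\setminus(N_G(v)\cup\{v\})$.

Assume that $H^-$ is tame. If some optimal pair for $H^-$ has $v\notin U$, then $\Delta$ is identically zero. Otherwise, every optimal pair has $v\in U$ and, by Lemma 7, $A'\subseteq S$. Since $F$ is integer-valued, $\Delta(x)\ge1$ for every $x\in A'$. Hence $\bar\Delta\ge\theta-5\gamma\ge\theta/2$. In either case,
$$\sum_{x\in C}\big(\Delta(x)-\bar\Delta\big)\le\big(2|C\cap Z|-\theta|C|/2\big)_+.$$
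By (5) and the bound $e^{-n}$ on the probability that $H^-$ is not tame, these terms contribute at most $O(n^{-1/3})$ to the loss.

Summing over all $kn$ slots, the total loss is at most
$$9k^{-2}\frac{\bar m+2m}n+4k^{-2}\frac{\bar m}n+O(kn^{2/3}).$$
This proves (9).

**Step 3: using the minimum degree.** Put $\beta=|B|/n$. Summing degrees over $A$ gives $\delta n|A|\le2m+|A||B|-\bar m$, so
$$\beta-\delta\ge\frac{\bar m-2m}{|A|n}.$$
Since $-3\le\varphi'\le-1$ and $n/3\le|A|\le n$,
$$2n\varphi(\beta)\le2n\varphi(\delta)-\frac{2\bar m}{|A|}+\frac{12m}{|A|}\le2n\varphi(\delta)+\frac{36m-2\bar m}n.$$
Combining this with (8), (9) and Proposition 9 gives
$$\mathbb EM(G_k)\le2n\varphi(\delta)-\frac{53m+\bar m}n+o(n).\qquad∎$$

## 8. Proofs of the main results

Changing one slot changes $M(G_k)$ by at most 2. By the bounded differences inequality, for any fixed balanced partition,
$$M(G_k)=\mathbb EM(G_k)+o(n)\quad\text{w.h.p.}\tag{11}$$

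*Proof of Theorem 1.* Formula (1) was proved in Section 2.

For (a), we may assume $\delta\le0.6$, and then $\varphi(\delta)<0$. For (c), take $\delta=\frac12$, and note that (2) gives $2\varphi(\frac12)<3k(2e)^{-k}$. In either case, Proposition 10 and (11) give a constant $\eta\in(0,1)$ such that w.h.p.
$$M(G_k)\le-\eta n$$
for each of the at most two partitions supplied by Lemma 6.

Let $\rho=\eta/20$. W.h.p. at most $5\rho n$ slots are hidden. Then, for each of these partitions,
$$M(G_k^\rho)\le-\eta n+10\rho n<0.$$
The graph $G_k^\rho$ contains the graph $G_{k-4}$ formed by the non-late slots. So any pair $S\subseteq U$ with $F_{G_k^\rho}(S,U)>0$ also has $F_{G_{k-4}}(S,U)>0$. By Lemma 6, w.h.p. every such pair is admissible for one of the partitions, which contradicts the last display.

Thus w.h.p. $F_{G_k^\rho}\le0$. Proposition 5 now shows that w.h.p. $G_k$ is Hamiltonian. This proves (a) and (c).

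For (b), the partition $(A,B)$ is balanced by (1), and $\varphi(\delta)>0$. Proposition 9 and (11) give $M(G_k)\ge\varphi(\delta)n$ w.h.p. By Lemma 4(i), every path in $G_k$ then has at most $(1-\varphi(\delta)/2)n$ edges. ∎

*Proof of Corollary 2.* Let $0<\varepsilon<\delta_{k_0}-\frac12$. By Theorem 1(b) and monotonicity in $k$, no $k\le k_0$ suffices. For $k\ge k_0$, Theorem 1 shows that $k$ suffices if $\delta_k<\frac12+\varepsilon$, and fails if $\delta_k>\frac12+\varepsilon$. This gives the two bounds.

By (1), $\log(\delta_k-\frac12)=-k(1+\log2)+\log k+O(1)$. Inverting this relation gives the formula for $k(\varepsilon)$. ∎
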